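\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Pe}{\mathrm{Pe}}
\begin{document}

\title{The Limit of Transport Coherence in Frictional Ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how coherent the transport in a frictional ratchet can be when the
medium is given and the potential is arbitrary. Thermal noise and external white
noise may have any strength. For a friction profile with one maximum per period
we prove that the current $J$ and the P\'eclet number $\Pe$ of every potential
obey $J\,\Pe\le J_*e^{-\Pe/\kappa}$, where $\kappa$ and $J_*$ are explicit
constants of the medium. Both constants are optimal: we construct potentials that
reach the bound up to a relative error $O(1/\Pe)$. Any degree of coherence can
therefore be attained, at an exponential cost in current. For profiles with
several maxima the same law holds up to a constant factor. We also show that high
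coherence needs many potential wells per period, which accounts for the low
P\'eclet numbers found earlier for sinusoidal potentials. The results extend to
motion against a load and to temperature ratchets.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian ratchet converts unbiased nonequilibrium noise into a steady drift
\cite{reimann}. In a frictional ratchet the conversion is done by a friction
coefficient that varies in space. External white noise then heats the particle
unevenly \cite{amj}, and a current flows for the same reason as in the
temperature ratchets of B\"uttiker and Landauer \cite{bl}. The drift is useful
over a distance $L$ only if diffusion does not mask it. This is measured by the
P\'eclet number $\Pe=vL/D$, where $v$ is the mean velocity and $D$ the effective
diffusion coefficient \cite{freund}. Transport is called coherent when $\Pe>2$.

Krishnan, Dan and Jayannavar \cite{kdj} evaluated $\Pe$ numerically for a
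frictional ratchet with a sinusoidal potential and no thermal noise. They found
poor coherence, apart from a value near $3.5$ at very small current, and left
open the effect of combining the two noises. Later work found wider coherent
regions \cite{kdj2,kdj3}, with $\Pe$ up to $4$ for a sinusoidal potential and $5$
for an asymmetric one \cite{kdj3}. For spatially modulated noise, Lindner and
Schimansky-Geier \cite{lsg} had reached values near $20$ with a strongly
asymmetric potential. All these studies concern particular families of
potentials.

Berger, Schmiedl and Seifert \cite{bss} optimized the current of a temperature
ratchet over all potentials, and raised the corresponding problem for the
P\'eclet number. A recent optimization of the temperature profile treats current,
power and efficiency \cite{taye}. The known general inequalities do not settle
the problem. The thermodynamic uncertainty relation \cite{tur} gives $\Pe\le F$,
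where $F$ is the affinity per period, but $F$ is unbounded as the potential
varies. Dechant's upper bound on the entropy production in a temperature gradient
\cite{dechant} also depends on the potential.

Here we find the largest current that a given medium can sustain at a large
prescribed P\'eclet number. We prove an upper bound that holds for every
potential and every value of $\Pe$. For profiles with one maximum per period we
show that its exponent, its power-law prefactor and its constant are all exact.
We then bound $\Pe$ in terms of the number of wells and apply the results to the
medium of Ref.~\cite{kdj}.

\section{The Model}

An overdamped particle moves in a potential $V(q)$ with friction coefficient
$\eta(q)>0$. It is subject to a bath at temperature $T\ge0$ and to external white
noise of strength $\Gamma>0$. Its probability density obeys \cite{amj,kdj}
\begin{equation}
\partial_t p=\partial_q\big[A\,(\psi' p+\partial_q p)\big],\qquad
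\Theta=k_BT+\Gamma\eta,\qquad A=\frac{\Theta}{\eta},\qquad
\psi'=\frac{V'}{\Theta}.
\label{fp}
\end{equation}
Thus $\Theta(q)$ is an effective temperature and $A(q)$ a local diffusion
coefficient. We take $\eta$ smooth and $L$-periodic, with finitely many critical
points per period. The profile has a \emph{single hump} if it has one local
maximum and one local minimum per period. The force $-V'$ is any smooth
$L$-periodic function. We allow a fixed load, against which the particle does
work $E=V(q+L)-V(q)\ge0$ per period. The unbiased ratchet has $E=0$.

The general arguments below use only that $A$ is a positive smooth function of
$\Theta$. They therefore also cover the temperature ratchet of Ref.~\cite{bss},
where $\eta$ is constant, and the frictional ratchet of Ref.~\cite{kdj3}, where
$\Theta=k_BT+\Gamma/\eta$. Both have the form (\ref{fp}) with $V$ replaced by
$V+\Theta$.

We write $\oint$ for an integral over one period, and $\int_+$ and $\int_-$ for
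integrals over the parts of the period where $\Theta'>0$ and $\Theta'<0$. The
affinity is $F=\psi(0)-\psi(L)$. The stationary density $p$, the current $J=v/L$
and the diffusion coefficient are given by the known quadratures
\cite{rec,lsg,kdj}
\begin{gather}
p=\frac{I_-}{Z},\qquad J=\frac{1-e^{-F}}{Z},\qquad
D=\frac{L^2}{Z^3}\oint A I_+^2I_-,\qquad Z=\oint I_+=\oint I_-,
\label{quad}\\
I_+(q)=\frac{e^{\psi(q)}}{A(q)}\int_{q-L}^{q}e^{-\psi(y)}dy,\qquad
I_-(q)=e^{-\psi(q)}\int_q^{q+L}\frac{e^{\psi(y)}}{A(y)}dy.\nonumber
\end{gather}
We assume $J>0$. For $E=0$, negative currents are covered by the reflection
$q\to-q$.

It is convenient to treat $p$, instead of $V$, as the unknown. Stationarity means
that the local thermodynamic force $f=J/(Ap)$ satisfies
\begin{equation}
f=-\psi'-(\ln p)',\qquad\text{so that}\qquad \oint f=F.
\label{force}
\end{equation}
Multiplying by $\Theta$ and integrating by parts gives
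\begin{equation}
E+\oint\Theta f=\oint\Theta'\ln p .
\label{budget}
\end{equation}
In other variables, this is the constraint used in Ref.~\cite{bss}. Conversely,
let $p$ be any smooth, positive, normalized periodic function with
$\oint\Theta'\ln p>E$, and set
\begin{equation}
J=\frac{\oint\Theta'\ln p-E}{\oint\Theta/(Ap)},\qquad
V'=-\Theta\Big(\frac{J}{Ap}+\frac{p'}{p}\Big).
\label{inverse}
\end{equation}
This potential has load $E$, stationary density $p$ and current $J$.

To express $\Pe$ in the same variables, put $r=I_+/Z$ and $h=r/f=Arp/J>0$.
Differentiating $I_\pm$ gives $(Ar)'=\psi'Ar+J$ and $p'=-\psi'p-J/A$, so
$h'=p-r$. Also $1/\Pe=D/(L^2J)=\oint r^2/f$. Hence
\begin{equation}
h'+fh=p,\qquad \oint fh=1,\qquad \frac1\Pe=\oint fh^2=\oint ph .
\label{pe}
\end{equation}
The differential equation has the unique periodic solution
\begin{equation}
h(q)=\frac{1}{1-e^{-F}}\int_{q-L}^q p(y)\,e^{-\int_y^q f}\,dy .
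\label{hsol}
\end{equation}

The results involve the following constants of the medium. Let
$\Theta_0=\min\Theta$ and $g=\Theta-\Theta_0$, and define
\begin{gather}
\Delta=\frac12\oint|\Theta'|,\qquad \kappa=\frac{\Delta}{\Theta_0},\qquad
\ln J_0=\frac1\Delta\oint|g'|\ln\frac{\sqrt A\,|g'|}{e\,g},
\label{const}\\
J_*=J_0e^{\gamma},\qquad
\gamma=\Big(1-\frac1\kappa\Big)\ln(1+\sqrt\kappa)+\frac1{\sqrt\kappa}-\frac12 .
\label{jstar}
\end{gather}
The integral defining $J_0$ converges because $g$ has finitely many monotone
pieces. For a single hump, $\Delta=\max\Theta-\min\Theta$. The constant $\gamma$
will arise as
\begin{equation}
\gamma=\max_{z\ge1}\Big[\ln z-\frac{\Phi(z)}{\kappa}\Big],\qquad
\Phi(z)=\int_1^z\frac{(x-1)^2}{x}\,dx,
\label{gamma}
\end{equation}
where the maximum is at $z=1+\sqrt\kappa$. Since $A$ is a function of $\Theta$,
we also have
\begin{equation}
\oint\Theta'\ln A=0,\qquad\text{that is,}\qquad
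\int_+g'\ln A=\int_-|g'|\ln A .
\label{sym}
\end{equation}

\section{Results and Discussions}

Fix the medium and the load. We call a pair $(J,P)$ \emph{attainable} if smooth
potentials give currents and P\'eclet numbers arbitrarily close to $J$ and $P$.
Let $J_{\max}(P)$ be the supremum of the attainable currents at given $P$.

Our main result has two parts. First, every potential satisfies
\begin{equation}
J\le\frac{c\,J_*}{\Pe}\,e^{-\Pe/\kappa-E/\Delta},
\label{upper}
\end{equation}
with $c=1$ for a single hump and $c=4$ for a general profile. Second, every $P>0$
is attainable with a positive current, and as $P\to\infty$,
\begin{align}
J_{\max}(P)&=\frac{J_*}{P}\,e^{-P/\kappa-E/\Delta}\,[1-O(1/P)]
&&\text{(single hump)},\label{sharp}\\
J_{\max}(P)&\ge\frac{J_0}{P}\,e^{-P/\kappa-E/\Delta}\,[1-o(1)]
&&\text{(any profile)}.\label{general}
\end{align}
We prove these statements in order and then discuss their consequences.

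\medskip
\emph{The upper bound.} Put $H=\Pe\,h$ and $\hat H=\max H$. By Eq.~(\ref{pe}),
$\oint fH=\oint fH^2=\Pe$. Therefore
\begin{equation}
F-\Pe=\oint f(H-1)^2 ,
\end{equation}
which is the uncertainty relation $\Pe\le F$ with its remainder. Since
$\oint fH(H-1)=0$, the function $H$ takes the value $1$. Follow $H$ forward from
its maximum until it first equals $1$. By Eq.~(\ref{pe}) we have $f>-H'/H$, so
this arc contributes at least $\Phi(\hat H)$ to the remainder. Thus
\begin{equation}
F\ge\Pe+\Phi(\hat H).
\label{penalty}
\end{equation}

Let $m=\Pe\,p$, so that $m/H=f+(\ln H)'$. In Eq.~(\ref{budget}) write $p=m/\Pe$
where $\Theta$ rises and $p=J/(Af)$ where it falls. With Eq.~(\ref{sym}) this
gives
\begin{equation}
E+\Theta_0F+\Delta\ln(J\,\Pe)
=\int_+g'\ln(\sqrt A\,m)+\int_-|g'|\ln(\sqrt A f)-\oint gf .
\label{split}
\end{equation}
We now use the elementary inequality
\begin{equation}
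a\ln x\le bx+a\ln\frac{a}{eb}\qquad(a,b,x>0),
\label{tangent}
\end{equation}
with $a=|g'|$. We take $x=f$ where $\Theta$ falls and $x=m/H$ where it rises.

For a single hump choose $b=g$. On the falling and rising flanks, respectively,
\begin{align*}
|g'|\ln f&\le gf+|g'|\ln\frac{|g'|}{eg},\\
g'\ln m=g'\ln H+g'\ln\frac mH&\le (g\ln H)'+gf+g'\ln\frac{g'}{eg}.
\end{align*}
The rising flank runs from $g=0$ to $g=\Delta$, so
$\int_+(g\ln H)'\le\Delta\ln\hat H$. The terms $gf$ cancel in Eq.~(\ref{split}),
whose right side is then at most $\Delta\ln(J_0\hat H)$.

For a general profile choose $b=g/2$, and extend the integrals of the nonnegative
terms $bx$ to the whole period. The right side of Eq.~(\ref{split}) is at most
\[
\Delta\ln(4J_0)+\int_+g'\ln H+\frac12\oint g\,\frac mH-\frac12\oint gf
=\Delta\ln(4J_0)+\frac12\oint|g'|\ln H\le\Delta\ln(4J_0\hat H),
\]
where we used $\oint gm/H=\oint gf-\oint g'\ln H$.

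In both cases, dividing by $\Delta$ and inserting Eq.~(\ref{penalty}) gives
\[
\ln\frac{J\,\Pe}{cJ_0}+\frac\Pe\kappa+\frac E\Delta
\le\ln\hat H-\frac{\Phi(\hat H)}{\kappa}\le\gamma .
\]
This proves Eq.~(\ref{upper}).

\medskip
\emph{Construction of potentials.} At each point the density and the force are
tied by $pf=J/A$, but their local averages can be chosen separately. Narrow wells
add probability, narrow barriers add affinity, and neither changes the right side
of Eq.~(\ref{budget}) appreciably. The precise statement is as follows.

Let $m$ and $\sigma$ be positive, bounded, piecewise continuous periodic
functions. Put $M=\oint m$, and let $U$ be the periodic solution of
$U'+\sigma U=m$. Suppose that $J>0$ satisfies
\begin{gather}
\min(m,\sigma)\ge\sqrt{JM/A}\quad\text{everywhere},\label{ca}\\
\Delta\ln(JM)\le Q\equiv\int_+g'\ln(\sqrt A\,m)+\int_-|g'|\ln(\sqrt A\,\sigma)
-\oint\Theta\sigma-E.\label{cb}
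\end{gather}
Then $(J,P)$ is attainable, with
\begin{equation}
P=M^2\Big/\oint\sigma U^2 .
\label{relaxed}
\end{equation}

To prove this, let $p_*=\sqrt{J/(MA)}$. By Eq.~(\ref{ca}),
$J/(A\sigma)\le p_*\le m/M$, and by Eq.~(\ref{sym}), $\oint\Theta'\ln p_*=0$. Let
$\tilde p$ equal $m/M$ where $\Theta$ rises and $J/(A\sigma)$ where it falls.
Condition (\ref{cb}) says that
$\oint\Theta'\ln\tilde p\ge E+\oint\Theta\sigma$, and the right side is positive.
Hence for some $t\in(0,1]$ the function $p_0=\tilde p^{\,t}p_*^{1-t}$ satisfies
\begin{equation}
\frac{J}{A\sigma}\le p_0\le\frac mM,\qquad
\oint\Theta'\ln p_0=E+\oint\Theta\sigma .
\label{p0}
\end{equation}

Cut the period into $n\ge2$ equal cells, and each cell into $n$ equal parts. Let
$S_n$ be the union of the first parts of the cells and $S_n'$ the union of the
second parts. Define
\[
p_n=p_0+n\Big(\frac mM-p_0\Big)\ \text{on }S_n,\qquad
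\frac1{p_n}=\frac1{p_0}+n\Big(\frac{A\sigma}{J}-\frac1{p_0}\Big)\ \text{on }S_n',
\]
and $p_n=p_0$ elsewhere. Both sets have length $L/n$. On $S_n'$ the function
$p_n$ stays bounded, and on $S_n$ so does $1/p_n$. By convergence of Riemann
sums, the primitives of $p_n$ and $J/(Ap_n)$ converge uniformly over a period to
those of $m/M$ and $\sigma$. Moreover,
$\oint|\ln p_n-\ln p_0|=O(n^{-1}\ln n)$.

Normalize $p_n$, which changes it by a factor tending to one. By Eq.~(\ref{p0}),
the current $J_n$ assigned to it by Eq.~(\ref{inverse}) tends to $J$. So the
primitive of $f_n=J_n/(Ap_n)$ also converges uniformly to that of $\sigma$.
Equation (\ref{hsol}) then gives $h_n\to U/M$ uniformly, and therefore
$\oint f_nh_n^2\to M^{-2}\oint\sigma U^2$. Finally, each $p_n$ is bounded above
and away from zero. By dominated convergence it can be smoothed with an
arbitrarily small change of $J_n$ and $\oint f_nh_n^2$. Equation (\ref{inverse})
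supplies the required smooth potentials.

\medskip
\emph{A lower bound for every profile.} For $d,\epsilon>0$ take
\[
m=\sigma=\frac{|g'|}{g+d}+\frac{\epsilon}{\sqrt A},
\]
and write $\ell=\oint A^{-1/2}$ and $\ell_1=\Delta^{-1}\oint gA^{-1/2}$. Then
$U=1$ and $P=M=P_d+\epsilon\ell$, where $P_d=\oint|g'|/(g+d)$. As $d$ varies,
$P_d$ takes all positive values, so any $P>\epsilon\ell$ can be prescribed.

Condition (\ref{ca}) holds if $JP\le\epsilon^2$. Dropping $\epsilon$ inside the
logarithms in Eq.~(\ref{cb}) gives
\[
\frac Q\Delta\ge\ln J_0-\frac P\kappa-\frac E\Delta-\epsilon\ell_1-\beta,\qquad
\beta=\frac1\Delta\oint|g'|\Big[\ln\Big(1+\frac dg\Big)-\frac{d}{g+d}\Big].
\]
Hence, for all $P>0$ and $0<\epsilon<P/\ell$,
\begin{equation}
J_{\max}(P)\ge\frac1P\min\Big\{\epsilon^2,\;
J_0\,e^{-P/\kappa-E/\Delta-\epsilon\ell_1-\beta}\Big\}.
\label{explicit}
\end{equation}
The bracket in $\beta$ is the derivative of $g\ln(1+d/g)$ with respect to $g$, so
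$\beta\to0$ as $d\to0$. Take $\epsilon=1/(\ell P)$ and let $P\to\infty$. Then
$d\to0$, the second entry of the minimum becomes the smaller one, and
Eq.~(\ref{general}) follows. For a single hump, $\beta=2\ln(1+d/\Delta)$ and
$P_d=2\ln(1+\Delta/d)$, so that
\begin{equation}
e^{-\beta}=\big[1-e^{-(P-\epsilon\ell)/2}\big]^2 .
\label{beta}
\end{equation}

\medskip
\emph{The optimal constant.} For a single hump, the remaining factor $e^\gamma$
is gained by letting probability accumulate just before the hottest point. Put
$z=1+\sqrt\kappa$, $G=g+d$ and $G_1=(\Delta+d)/z$, with $d$ so small that
$G_1>d$. Let $U=\max(1,G/G_1)$, which equals $z$ at the maximum of $\Theta$. Let
$\sigma_0=0$ on the part of the rising flank where $U>1$, and $\sigma_0=|g'|/G$
elsewhere. Take
\[
\sigma=\sigma_0+\frac{\epsilon}{\sqrt A},\qquad m=U'+\sigma U .
\]
The function $U'+\sigma_0U$ equals $Ug'/G$ on the whole rising flank. On the
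falling flank it equals $0$ where $U>1$ and $\sigma_0$ where $U=1$. Thus
$m,\sigma\ge\epsilon/\sqrt A$, and Eq.~(\ref{ca}) holds if $JM\le\epsilon^2$.

Write $a_k=\oint\sigma(U-1)^k$ for $k=1,2$, and
\[
\bar F=\oint\sigma=2\ln(1+\Delta/d)-\ln z+\epsilon\ell .
\]
On the part of the falling flank where $U>1$ we have $\sigma_0\,dq=-dU/U$. Hence
$a_1=O(1)$ and $a_2=\Phi(z)+O(\epsilon)$, uniformly in $d$. Since
$M=\oint\sigma U=\bar F+a_1$, Eq.~(\ref{relaxed}) becomes
\[
P=\frac{(\bar F+a_1)^2}{\bar F+2a_1+a_2}
=\bar F-a_2+\frac{(a_1+a_2)^2}{\bar F+2a_1+a_2}.
\]
This expression is continuous in $d$ and diverges as $d\to0$. Given a large $P$,
set $\epsilon=1/(\ell P)$ and choose $d$ to produce that value. Then
\[
\bar F=P+\Phi(z)+O(1/P),\qquad M=P+O(1),\qquad d=O(e^{-P/2}).
\]

In Eq.~(\ref{cb}) use $m\ge Ug'/G$ on the rising flank, $\sigma\ge|g'|/G$ on the
falling flank, and $g\le G$. This gives
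\[
Q\ge\int_+g'\ln U+\oint|g'|\ln\frac{\sqrt A\,|g'|}{G}-\oint G\sigma_0
-\epsilon\Delta\ell_1-\Theta_0\bar F-E .
\]
The three integrals are
\begin{align*}
\int_+g'\ln U&=(\Delta+d)\ln z-(\Delta+d-G_1),\\
\oint|g'|\ln\frac{\sqrt A\,|g'|}{G}
&=\Delta\ln J_0+2\Delta-2\int_0^\Delta\ln\Big(1+\frac dx\Big)dx,\\
\oint G\sigma_0&=2\Delta-(\Delta+d-G_1).
\end{align*}
The integral over $x$ is $O(d\,|\ln d|)$, which is exponentially small in $P$.
Therefore
\[
\frac Q\Delta\ge\ln J_0+\ln z-\frac{P+\Phi(z)}{\kappa}-\frac E\Delta-\frac CP
=\ln J_*-\frac P\kappa-\frac E\Delta-\frac CP ,
\]
where $C$ depends only on the medium. Choose $J$ so that $\ln(JM)$ equals the
right side. Then Eq.~(\ref{cb}) holds. So does Eq.~(\ref{ca}) for large $P$,
because $JM$ is exponentially small while $\epsilon^2=(\ell P)^{-2}$. Since
$M=P+O(1)$, this and Eq.~(\ref{upper}) prove Eq.~(\ref{sharp}).

\medskip
\emph{Dependence on the two noises.} Let $E=0$, and let $\Pe_{\max}(J)$ be the
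supremum of $\Pe$ over potentials with current at least $J$. For a single hump,
inverting Eqs.~(\ref{upper}) and (\ref{sharp}) gives, as $J\to0$,
\begin{equation}
\Pe_{\max}(J)=\kappa\,W\!\Big(\frac{J_*}{\kappa J}\Big)
-O\Big(\frac{1}{\ln(J_*/J)}\Big),
\end{equation}
where $W$ is the Lambert function, $W(x)e^{W(x)}=x$. For any profile,
Eqs.~(\ref{upper}) and (\ref{general}) give
\begin{equation}
\Pe_{\max}(J)=\kappa\Big[\ln\frac{J_*}{J}-\ln\ln\frac{J_*}{J}\Big]+O(1),\qquad
\kappa=\frac{\Gamma\oint|\eta'|}{2(k_BT+\Gamma\eta_{\min})}.
\end{equation}
To leading order the two noises enter only through $k_BT/\Gamma$, and the best
coherence decreases as this ratio grows. For optimized potentials at small
current, this answers the question of Ref.~\cite{kdj}: adding thermal noise does
not help. A similar trend was observed numerically for fixed potentials
\cite{kdj2,kdj3}.

\medskip
\emph{The number of wells.} The potentials constructed above have many wells per
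period, and this cannot be avoided. Suppose that a period consists of $N$ arcs,
on each of which $V$ first falls and then rises. We show that
\begin{equation}
\frac1\Pe\ge\frac1{2N}-\frac{JL^2}{2A_{\min}} .
\label{wells}
\end{equation}
This is a counterpart for diffusions of the bound $\Pe\le2N$ for a cycle of $N$
discrete states, which goes back to Aldous and Shepp \cite{as}. It requires no
assumption on the depth or shape of the wells.

Take one arc, with coordinates shifted so that it is $[0,q_2]$ and its minimum is
at $q_1$. Put $\mu(q)=\int_q^{q_2}p$ and $\mu_0=\mu(0)$. Define
\[
k(q)=\int_0^qp(y)\,e^{-\int_y^qf}dy=p(q)\int_0^qe^{\psi(q)-\psi(y)}dy ,
\]
where the second form follows from Eq.~(\ref{force}). Then $k'=p-fk$ and
$k\le\mu_0$, and $k\le h$ by Eq.~(\ref{hsol}). Integration by parts gives
\[
\int_0^{q_2}ph\ge\int_0^{q_2}pk=\int_0^{q_2}\mu k'
=\frac{\mu_0^2}{2}-\int_0^{q_2}\mu fk .
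\]
For $q\le q_1$ the function $\psi$ decreases, so $k\le qp$ and
$\mu fk\le\mu_0Jq/A$. For $q\ge q_1$ we have $p'=-\psi'p-J/A<0$, so
$\mu\le(q_2-q)p$ and $\mu fk\le\mu_0J(q_2-q)/A$. The last integral is thus at
most $\mu_0JL^2/(2A_{\min})$. The masses $\mu_0$ of the $N$ arcs sum to one, so
their squares sum to at least $1/N$. Adding the arcs and using Eq.~(\ref{pe})
proves Eq.~(\ref{wells}).

By Eq.~(\ref{wells}), exceeding $\Pe=2N$ requires a minimum current, whereas
Eq.~(\ref{upper}) imposes a maximum. Eliminating $J$ gives
\begin{equation}
\Pe\le N\big(2+Ke^{-\Pe/\kappa}\big),\qquad K=\frac{cJ_*L^2}{A_{\min}} .
\label{ceiling}
\end{equation}
The P\'eclet numbers of all single-well potentials in a given medium therefore
lie below a finite ceiling. A large $\Pe$ needs asymptotically at least $\Pe/2$
wells.

\medskip
\emph{The medium of Ref.~\cite{kdj}.} Let $\eta=\eta_0/(1-\alpha\cos x)$ with
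$x=q-\phi$ and $0<\alpha<1$, and let $T=E=0$ and $L=2\pi$. Then $A=\Gamma$. For a
single hump, Eq.~(\ref{const}) reduces to $\ln J_0=\oint w\ln(\sqrt A\,w)$ with
$w=|\Theta'|/\Delta$. The substitution $u=(\cos x-\alpha)/(1-\alpha\cos x)$ gives
$w\,dq=|du|/2$ and $w=(1+\alpha u)\sqrt{1-u^2}/(2\sqrt{1-\alpha^2})$. Thus
$\ln(J_0/\Gamma)=\int_{-1}^1\ln w\,du$, and we obtain
\begin{equation}
\kappa=\frac{2\alpha}{1-\alpha},\qquad
J_0=\Gamma e^{-4}\Big(\frac{1+\alpha}{1-\alpha}\Big)^{1/\alpha}.
\end{equation}
The other constants are $\ell=2\pi/\sqrt\Gamma$ and
$\ell_1=\pi(\sqrt{1-\alpha^2}-1+\alpha)/(\alpha\sqrt\Gamma)$.

For $\alpha=0.9$ these formulas give $\kappa=18$, $J_0\approx0.483\,\Gamma$ and
$J_*\approx1.77\,\Gamma$. We use Eqs.~(\ref{explicit}) and (\ref{beta}) with
$\epsilon=0.4\sqrt\Gamma$ for $P=10$ and $\epsilon=0.15\sqrt\Gamma$ for $P=50$.
Together with Eq.~(\ref{upper}) they yield
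\[
0.016\le\frac{J_{\max}(10)}{\Gamma}\le0.11,\qquad
4.5\times10^{-4}\le\frac{J_{\max}(50)}{\Gamma}\le2.3\times10^{-3}.
\]
Strong coherence is thus compatible with an appreciable current in this medium.

Single-well potentials are much more restricted. For $\alpha=0.5$ we have
$\kappa=2$ and $K<12.5$, so Eq.~(\ref{ceiling}) gives $\Pe<3.84$. For
$\alpha=0.1$ we have $\kappa=2/9$ and $K<7.1$, so $\Pe<2.001$. These ceilings
hold for every shape, amplitude and phase of the well and for every $\Gamma$.

Finally, we examine the value $\Pe\sim3.5$ reported in Ref.~\cite{kdj} for
$V=V_0(1-\cos q)$ near $\alpha=0.9$ and $\Gamma=0.05$. We take the dimensionless
units there to mean $V_0=\eta_0=1$. Then
$\psi'=20\sin q\,[1-0.9\cos(q-\phi)]$, and by reflection we may assume
$\sin\phi>0$. The barrier is $\psi(\pi)-\psi(0)=40-9\pi\sin\phi>11.7$. Since
$|\psi'|\le38|\sin q|$, the function $\psi$ changes by at most $19y^2$ within a
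distance $y$ of $0$ or $\pi$. Restrict the double integral $Z$ to the two
intervals of length $\pi$ centered on these points, and use
$\int_{-\pi/2}^{\pi/2}e^{-19y^2}dy>0.4$. This gives
$J<\Gamma e^{-11.7}/0.16$, and Eq.~(\ref{wells}) then yields $\Pe<2.005$ for
every $\phi$. In these units the reported value cannot occur at those parameters.

\section{Conclusions}

A frictional ratchet can reach any P\'eclet number, however weak the variation of
the friction, but the best possible current falls as $e^{-\Pe/\kappa}/\Pe$. For
single-hump profiles we have found the exact constant in this law, and the
resulting bound holds for every potential at every $\Pe$. This solves the
optimization problem raised in Ref.~\cite{bss} in the regime of high coherence.
The low coherence found in Ref.~\cite{kdj} reflects the use of one well per
period, for which Eq.~(\ref{ceiling}) sets a ceiling.

At moderate $\Pe$ we have explicit upper and lower bounds on the best current,
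but not its exact value. For profiles with several maxima the asymptotic constant
is only located between $J_0$ and $4J_*$. The optimum is approached by
increasingly fine corrugations of the potential, which in a real system would
eventually be limited by inertia. The corresponding underdamped problem remains
open.

\end{document}
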